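\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kVSP}{k\text{-}\mathrm{VSP}}
\title{The Communication Complexity of\\ Vector-in-Subspace with Many Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, for every $k$, the randomized communication complexity of
Vector-in-Subspace with $k$ vectors, answering a question of Mantri.
Bob knows a subspace $H\subseteq\R^n$ of dimension $n/2$, and Alice receives
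$k$ independent random unit vectors, either all from $H$ or all from $H^\perp$.
For $k\le n/2$, deciding which case holds takes
$\Theta(\min\{\sqrt n,n/k\})$ bits. More precisely, the best advantage of an
$L$-bit protocol is $\Theta(\min\{1,\sqrt{L(k+L)/n}\})$, whether it uses one
message or arbitrarily many rounds. A direct reduction from the one-vector
problem gives only an $\Omega(\sqrt{n/k})$ lower bound.

The proof passes from independent inputs to promised inputs by imposing one
orthogonality constraint at a time. Each step is dominated by spherical
harmonics of degree two. We bound the square of this contribution, up to a
controlled error, by a fourth-order term whose average over the protocol's
rectangles is zero.
\end{abstract}

\section{Introduction}\label{sec-intro}

In two-party communication complexity~\cite{Yao79,KN97}, Alice and Bob each
hold part of an input and exchange bits until Bob can announce an answer.
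They may use public and private coins and unlimited local computation.
An \emph{$L$-bit protocol} exchanges at most $L$ bits in every execution.
It is \emph{one-way} if only Alice speaks. For a decision problem, the
\emph{advantage} of a protocol is its success probability minus $1/2$,
and $R_{1/3}$ is the least $L$ for which the advantage can reach $1/6$.

The Vector-in-Subspace problem~\cite{kremer,raz} is a basic example of a task
that is exponentially cheaper with quantum messages. Bob has a subspace
$H\subseteq\R^n$ of dimension $n/2$, Alice has a unit vector in $H$ or in
$H^\perp$, and they must tell the two cases apart. The vector fits into
$\lceil\log_2n\rceil$ qubits, while classical protocols need polynomially
many bits.

Does the classical task become easier when Alice has more data?
In the problem $\kVSP_n$, she receives $k$ unit vectors, drawn independently
and uniformly from the sphere of $H$ or from the sphere of $H^\perp$.
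Each vector determines the answer, so further vectors can only help.
When $k=n/2$ they span $H$ or $H^\perp$, and an equality test solves the
problem with constant communication. Mantri~\cite[Section~9]{mantri}, who used
Vector-in-Subspace to prove oracle separations in quantum cryptography,
posed the classical complexity of $\kVSP_n$ as an open problem.

\subsection{Previous results}

For one vector, Raz~\cite{raz} gave a protocol with $O(\sqrt n)$ bits; see
also~\cite{montanaro}. Klartag and Regev~\cite{klartag-regev} proved an
$\Omega(n^{1/3})$ lower bound for interactive protocols. Grupel~\cite{grupel}
reached $\Omega(\sqrt n)$ for protocols in which Alice consults few linear
functionals of her vector, and Wang~\cite{wang} recently proved
$\Omega(\sqrt n)$ for all protocols. Mantri~\cite{mantri} showed that a
one-way $L$-bit protocol has advantage $O(L/\sqrt n)$.

For general $k$, two upper bounds are immediate. Alice can keep one vector
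and run Raz's protocol. Alternatively, let $V$ be the span of her vectors.
The matrices $P_V$ and $2P_H-I$ have normalized inner product
$\pm\sqrt{k/n}$, so the inner-product protocol of Kremer, Nisan, and
Ron~\cite{knr} finds the sign with $O(n/k)$ bits.

The one-vector lower bounds lose strength as $k$ grows. An instance $(x,H)$
in dimension $n/k$ yields the instance $(x\otimes\R^k,H\otimes\R^k)$ in
dimension $n$, and a public random rotation makes it uniformly distributed.
With Wang's theorem this gives $\Omega(\sqrt{n/k})$. At $k=\sqrt n$, these
arguments place the complexity between $n^{1/4}$ and $n^{1/2}$.

\subsection{Our result}

Let $\Adv(n,k,L)$ be the supremum of the advantages of $L$-bit protocols for
$\kVSP_n$, when $H$ is uniformly random and the two cases are equally likely.

\begin{theorem}\label{thm-main}
For all even $n$, all $1\le k\le n/2$, and all integers $L\ge1$,
\[
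 \Adv(n,k,L)=\Theta\left(\min\left\{1,\sqrt{\frac{L(k+L)}n}\right\}\right),
\]
with absolute implied constants. A one-way protocol attains an advantage of
this order on every promised input with linearly independent vectors.
In particular,
\[
 R_{1/3}(\kVSP_n)=\Theta\bigl(\min\{\sqrt n,\,n/k\}\bigr).
\]
\end{theorem}

For $k>n/2$ the problem is equivalent to the case $k=n/2$.
Thus the first $\sqrt n$ vectors save at most a constant factor in
communication. Beyond that point the cost falls in inverse proportion to the
number of vectors. For no value of $k$ does interaction save more than a
constant factor. The case $k=1$ gives another proof of Wang's theorem.

\subsection{Proof overview}

Alice may replace her vectors by their span $V$. Put $W=H^\perp$.
It suffices to show that a short transcript has nearly the same law when
$V\perp W$ as when $V$ and $W$ are independent. We use only that the
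transcripts partition the input space into at most $2^d$ rectangles,
where $d=L+2$.

\paragraph{One constraint at a time.}
Choose a random flag of subspaces of $W$, and make $V$ orthogonal to larger
and larger members of the flag. Given the current member, the inputs are
independent and uniform in its orthogonal complement. Hence each of the
$n/2$ steps compares a product distribution with a distribution in which
$V$ is orthogonal to a single random vector of Bob's remaining subspace.
We expand this comparison in spherical harmonics of that vector.
Degrees above two have a small effect even after summing over all steps.

\paragraph{The degree-two term.}
Suppose that Bob's remaining subspace has dimension $m$. Represent the two
subspaces as column spans of Gaussian matrices $X$ and $Y$.
On a rectangle $A\times B$, the degree-two term has size about
$|\langle a_1,b_1\rangle|/(nm)$, where
\[
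 a_1=\E[XX^T-kI\mid A],\qquad b_1=\E[YY^T-mI\mid B].
\]
Our main estimate is the following bound for a random rectangle of the partition:
\begin{equation}\label{eq:intro}
 \E\langle a_1,b_1\rangle^2\le Cd(k+d)(m+d).
\end{equation}
Summing over $m$ gives $O(\sqrt{d(k+d)/n})$. Cauchy--Schwarz would have $d^2$
in place of the first factor $d$, and for $k=1$ would stop at the cube root of $n$.

\paragraph{A fourth-order term with mean zero.}
Let $a_2$ and $b_2$ be the conditional means of the Wick squares of $XX^T$
and $YY^T$, viewed as operators on symmetric matrices. We show that
$\langle a_1,b_1\rangle^2$ exceeds $\langle a_2,b_2\rangle$ by at most an
error of the order in \eqref{eq:intro}. To do this we cut the spectra of $a_2$
and $b_2$ at suitable thresholds. The parts above the thresholds are positive
and account for $\langle a_1,b_1\rangle^2$. The parts below have small operator
and Hilbert--Schmidt norms. Finally, $\langle a_2,b_2\rangle$ averages to zero
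because the rectangles partition the whole space.

\subsection{Connections to earlier analytic methods}

Removing one dimension at a time and analyzing each step by the spherical
Radon transform is the method of Klartag and Regev~\cite{klartag-regev}.
They apply it to a single set, whereas we apply it to a whole partition.
Small steps also reduce an advantage bound to one low Fourier level in the
random-walk arguments of Chattopadhyay, Hatami, Hosseini, and
Lovett~\cite{chhl} and Raz and Tal~\cite{raz-tal}. Their communication versions
appear in~\cite{grt,gstw}.

The use of an even Wick moment that vanishes on average over a complete
rectangle partition is due to Wang~\cite[Section~4]{wang}. We need this
cancellation at a single order, and a spectral cut takes the place of Wang's
decomposition of conditional measures. Conditional second moments of inner
products also underlie the proofs by Vidick~\cite{vidick} and
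Sherstov~\cite{sherstov} of the Gap-Hamming bound of Chakrabarti and
Regev~\cite{cr}. Our fourth-order moment estimate is an application of
Lata{\l}a's theorem~\cite{latala}. The matching protocol is Raz's, with a
projection length in place of an inner product.

\paragraph{Organization.}
Section~\ref{sec-prelim} sets up notation and records the known results we use.
Section~\ref{sec-hybrid} deduces Theorem~\ref{thm-main} from two partition
estimates. Section~\ref{sec-cancel} derives those estimates from Gaussian
moment bounds, which are proved in Section~\ref{sec-chaos}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Protocols, measures, and constants}

All protocols are measurable. We write $C,c$ for positive absolute constants
that may differ from line to line. Logarithms are natural unless a base is
shown. A uniform subspace is one with Haar distribution, and $P_S$ denotes the
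orthogonal projection onto $S$.

For $k\le n/2$, Alice's vectors almost surely span a uniform $k$-dimensional
subspace $V$ of $H$ or of $H^\perp$. Their conditional law given $V$, $H$, and
the answer depends only on $V$. Indeed, the orthogonal maps that fix $V$
pointwise act transitively on the half-dimensional subspaces containing $V$.
Alice can therefore resample her vectors from $V$, and we take $V$ to be her
input. The same argument reduces $k>n/2$ to $k=n/2$.

Let $\mu_+$ and $\mu_-$ be the laws of $(V,H)$ in the cases $V\subseteq H$
and $V\subseteq H^\perp$. Let $\mu_0$ be the law under which $V$ and $H$ are
independent and uniform. After fixing the coins of an $L$-bit protocol and
appending its output to the transcript, we obtain a partition of all input
pairs into at most $2^{L+1}$ rectangles $R$. The output is constant on each
of them, so the advantage is at most
\begin{equation}\label{eq:adv}
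 \frac14\sum_R|\mu_+(R)-\mu_-(R)|.
\end{equation}

\subsection{Gaussian and tensor conventions}

For matrices and tensors, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the
Hilbert--Schmidt inner product and norm. For a random variable, $\|\cdot\|_q$
is the $L^q$ norm. Put
\[
 [r]_j=r(r+2)\cdots(r+2j-2).
\]
This is $\E|g|^{2j}$ for a standard Gaussian vector $g\in\R^r$.
In particular, $[1]_j=(2j-1)!!$.

If $X,X'$ are independent standard Gaussians in a Euclidean space, the $r$th
Hermite tensor is $\He_r(X)=\E_{X'}(X+iX')^{\otimes r}$. It has mean zero for
$r\ge1$; see~\cite{janson}. We use two facts about a real $r$-linear form
$\mathcal A$ evaluated at independent standard Gaussians $X_1,\dots,X_r$.
The first is decoupling, in the form stated in~\cite[Lemma~6.5]{wang}:
\begin{equation}\label{eq:decouple}
 \|\langle\mathcal A,\He_r(X)\rangle\|_q
 \le r^{r/2}\|\mathcal A(X_1,\dots,X_r)\|_q\qquad(q\ge1).
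\end{equation}
It follows from Jensen's inequality and the identity
$\E[X_1\otimes\cdots\otimes X_r\mid X]=r^{-r/2}\He_r(X)$ for
$X=r^{-1/2}\sum_iX_i$. The second is Lata{\l}a's
inequality~\cite[Theorem~1]{latala}, which we need only for $r=4$:
\begin{equation}\label{eq:latala}
 \|\mathcal A(X_1,\dots,X_4)\|_q\le C\sum_Jq^{|J|/2}\|\mathcal A\|_J
 \qquad(q\ge2).
\end{equation}
Here $J$ runs over the partitions of $\{1,2,3,4\}$, and $|J|$ is the number of
blocks. The norm $\|\mathcal A\|_J$ is the supremum of
$\langle\mathcal A,\bigotimes_{I\in J}y_I\rangle$ over unit tensors $y_I$ on
the slots in $I$.

\subsection{Wick powers and the cells of a partition}

For a standard Gaussian matrix $X\in\R^{N\times k}$, define the real tensor
of order $2j$
\[
 \Phi_j(X)=\E_{X'}\bigl((X+iX')(X+iX')^T\bigr)^{\otimes j}.
\]
Thus $\Phi_1(X)=XX^T-kI$. For every tensor $T$ of order $2j$, we have
$\langle T,\Phi_j(X)\rangle=\langle\mathcal A_T,\He_{2j}(X)\rangle$, where
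\begin{equation}\label{eq:form}
 \mathcal A_T(X_1,\dots,X_{2j})
 =\langle T,X_1X_2^T\otimes\cdots\otimes X_{2j-1}X_{2j}^T\rangle.
\end{equation}
In particular, $\E\Phi_j(X)=0$ for $j\ge1$.

Let $Y\in\R^{N\times m}$ be an independent standard Gaussian matrix.
For a rectangle $R=A\times B$ of positive probability, put
\[
 a_j=\E[\Phi_j(X)\mid X\in A],\qquad b_j=\E[\Phi_j(Y)\mid Y\in B].
\]
Given a partition into at most $2^d$ rectangles, $\E_R$ denotes the average
over its cells with weights $\Pr(R)$. Set $s_R=d+\log(1/\Pr(R))$.
As in~\cite[Lemma~2.1]{wang}, the cells with $s_R>2d+v$ have total probability
at most $2^de^{-d-v}\le e^{-v}$. Hence $\|s_R\|_p\le2d+p$ for $p\ge1$, and
\begin{equation}\label{eq:surprise}
 \E_R(s_R/d)^p\le4^p\qquad(1\le p\le2d).
\end{equation}

\subsection{Spherical harmonics}

Let $\sigma$ be the uniform probability measure on $S^{N-1}$.
The spherical harmonics of degree $2j$ are the functions
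$h_T(w)=\langle T,w^{\otimes2j}\rangle$ with $T$ symmetric and
traceless~\cite{groemer}. At a standard Gaussian vector, $h_T$ has second
moment $(2j)!\|T\|^2$. Therefore
\begin{equation}\label{eq:harmonic-norm}
 \int h_T^2\,d\sigma=\frac{(2j)!}{[N]_{2j}}\|T\|^2.
\end{equation}
We write $a^\circ$ for the orthogonal projection of a tensor $a$ onto the
symmetric traceless tensors.

For an $r$-dimensional subspace $S$, let $\mathcal R_rh(S)$ be the average of
$h$ over the unit sphere of $S$. This maps $L^2(\sigma)$ into $L^2$ of the
Grassmannian with its Haar probability measure. The operator
$\mathcal R_r^*\mathcal R_r$ vanishes in odd degrees and acts in degree $2j$
as multiplication by
\begin{equation}\label{eq:spectrum}
 \lambda_j(N,r)=\frac{[1]_j\,[N-r]_j}{[N-1]_j\,[r]_j}.
\end{equation}
A derivation is given in~\cite[proof of Lemma~3.2]{wang}.

\section{The hybrid argument and the main theorem}\label{sec-hybrid}

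The lower bound rests on the next theorem, which we prove in
Section~\ref{sec-cancel}.

\begin{theorem}[Partition estimates]\label{thm-partition}
Let $d\ge2$. For every partition of $\R^{N\times k}\times\R^{N\times m}$ into
at most $2^d$ rectangles,
\begin{align}
 \E_R\langle a_1,b_1\rangle^2&\le Cd(k+d)(m+d),\label{eq:level-one}\\
 \E_R\|a_j\|\|b_j\|&\le\Bigl(Cd\sqrt{(jk+d)(jm+d)}\Bigr)^j
 \qquad(1\le j\le d).\label{eq:level-j}
\end{align}
\end{theorem}

\subsection{The effect of one orthogonality constraint}

Fix $N\ge2$, $1\le k\le N/2$, and $1\le m<N$. We compare two laws on pairs
$(V,W)$ of subspaces of $\R^N$ of dimensions $k$ and $m$.
Under $\nu_0$ the subspaces are independent and uniform. Under $\nu_1$, we
first choose $W$ uniformly, then a uniform unit vector $w\in W$, and then a
uniform $V\subseteq w^\perp$. Both laws have uniform marginals, so a rectangle
that is null for $\nu_0$ is also null for $\nu_1$.

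We realize $\nu_0$ by taking $V$ and $W$ to be the column spans of $X$ and $Y$.
A rectangle of pairs of subspaces then becomes a Gaussian rectangle, with
associated tensors $a_j$ and $b_j$.

\begin{lemma}[One-step expansion]\label{lem-step}
For every rectangle $R$ with $\nu_0(R)>0$ and every integer $d\ge1$,
\[
 \nu_1(R)-\nu_0(R)
 =\nu_0(R)\sum_{j=1}^d(-1)^j\beta_j\langle a_j^\circ,b_j^\circ\rangle+e_R,
\]
where
\[
 \beta_j=\frac{[1]_j^2}{(2j)!}\cdot\frac{[N]_{2j}}{[N]_j^2}
 \cdot\frac1{[N-k]_j[m]_j},
 \qquad
 |e_R|\le\left(\frac{2d+1}{N-1}\right)^{(d+1)/2}\sqrt{\nu_0(R)}.
\]
Moreover, $a_1^\circ=a_1$ and $b_1^\circ=b_1$.
\end{lemma}

\begin{proof}
Write $R=A\times B$. Under $\nu_1$, the vector $w$ is uniform on the sphere,
and $V,W$ are independent given $w$. Hence $\nu_1(R)=\int f_Af_B\,d\sigma$,
where
\[
 f_A(w)=\Pr(V\in A\mid w),\qquad f_B(w)=\Pr(W\in B\mid w).
\]
These are even functions with values in $[0,1]$ and means $\Pr(A)$ and $\Pr(B)$.
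We compute their harmonic coefficients.

Let $T$ be symmetric and traceless of order $2j$. By the Gaussian moment
formula, the mean of $h_T$ at a centered Gaussian vector with covariance
$\Sigma$ is $[1]_j\langle T,\Sigma^{\otimes j}\rangle$. Taking $\Sigma=P_S$
and separating the radius gives
\begin{equation}\label{eq:average}
 \mathcal R_rh_T(S)=\frac{[1]_j}{[r]_j}\langle T,P_S^{\otimes j}\rangle.
\end{equation}
Tracelessness also gives
\[
 \langle T,(I-P_V)^{\otimes j}\rangle=(-1)^j\langle T,P_V^{\otimes j}\rangle,
 \qquad
 \langle T,\Phi_j(X)\rangle=\langle T,(XX^T)^{\otimes j}\rangle.
\]
For the second identity, every pairing of two factors $X'$ contracts two
indices of $T$.

Let $g\in\R^k$ be a further independent standard Gaussian. Given $V$, the
vector $Xg$ is rotationally invariant in $V$. Its length is independent of $V$,
and $\E|Xg|^{2j}=[k]_j[N]_j$. Given $X$, it is Gaussian with covariance $XX^T$.
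Computing $\E[h_T(Xg)\mid V]$ in these two ways yields
\[
 \E[\langle T,\Phi_j(X)\rangle\mid V]=[N]_j\langle T,P_V^{\otimes j}\rangle.
\]
The same identity holds for $Y$ and $W$. Under $\nu_1$, the vector $w$ is
uniform in $V^\perp$ given $V$, and uniform in $W$ given $W$.
Thus \eqref{eq:average} implies
\[
 \int f_Ah_T\,d\sigma
 =\frac{(-1)^j[1]_j\Pr(A)}{[N-k]_j[N]_j}\langle T,a_j\rangle,
 \qquad
 \int f_Bh_T\,d\sigma
 =\frac{[1]_j\Pr(B)}{[m]_j[N]_j}\langle T,b_j\rangle.
\]
Sum over an orthonormal basis of tensors $T$ and use \eqref{eq:harmonic-norm}.
Degree $2j$ contributes
$\nu_0(R)(-1)^j\beta_j\langle a_j^\circ,b_j^\circ\rangle$ to
$\int f_Af_B\,d\sigma$, while degree zero contributes $\nu_0(R)$.

Let $f$ be the part of $f_A$ in degrees above $2d$, so that
$e_R=\int ff_B\,d\sigma$. Since $k\le N/2$, \eqref{eq:spectrum} gives, for $j>d$,
\[
 \lambda_j(N,N-k)\le\prod_{i=0}^{d}\frac{2i+1}{N-1+2i}
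 \le\left(\frac{2d+1}{N-1}\right)^{d+1}=:\lambda.
\]
Therefore
$\|f\|_2^2=\E[\mathbf1_A(V)\mathcal R_{N-k}f(V^\perp)]
\le\sqrt{\lambda\Pr(A)}\,\|f\|_2$.
Together with $\|f_B\|_2^2\le\Pr(B)$, this bounds $e_R$.

Finally, $\|X\|$ is independent of $V$, so
$\tr a_1=\E[\|X\|^2\mid A]-Nk=0$. The same argument applies to $b_1$.
\end{proof}

\subsection{Proof of the communication lower bound}

\begin{proof}[Proof of the upper bound on $\Adv$ in Theorem~\ref{thm-main},
assuming Theorem~\ref{thm-partition}]
Fix a deterministic $L$-bit protocol, and put
\[
 d=L+2\ge3,\qquad\varepsilon=\sqrt{d(k+d)/n}.
\]
We show that its advantage is at most $C\varepsilon$. We may assume that
$\varepsilon$ is smaller than a suitable absolute constant. Then $k\le n/4$
and $d\le\varepsilon\sqrt n$.

\textbf{The intermediate laws.}
For $0\le t\le n/2$, choose $H$ uniformly, then a uniform $t$-dimensional
subspace $E\subseteq H^\perp$, and then a uniform $k$-dimensional subspace
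$V\subseteq E^\perp$. Let $\mu^{(t)}$ be the law of $(V,H)$.
Thus $\mu^{(0)}=\mu_0$ and $\mu^{(n/2)}=\mu_+$.

Fix $t<n/2$ and condition on $E$. Write $H^\perp=E\oplus W$ with
$W\subseteq E^\perp$. Then $W$ is a uniform subspace of dimension $m=n/2-t$
in a space of dimension $N=n/2+m$. Under $\mu^{(t)}$, the pair $(V,W)$ has
law $\nu_0$. We obtain $\mu^{(t+1)}$ by adjoining to $E$ a uniform unit vector
of $W$, which gives $(V,W)$ the law $\nu_1$. For fixed $E$, the protocol
partitions the pairs $(V,W)$ into at most $2^d$ rectangles.

For $j\le d$ we have $[1]_j^2\le(2j)!$ and $[N]_{2j}\le3^j[N]_j^2$.
Also $N-k\ge n/4$, and
\[
 [m]_j\ge\max\{m^j,j!\}\ge\left(\frac{m+j}{2e}\right)^j.
\]
It follows that $\beta_j\le(C/(n(m+j)))^j$.
Apply Lemma~\ref{lem-step} to every cell. Use \eqref{eq:level-one} for $j=1$,
and use \eqref{eq:level-j} with $jk+d\le j(k+d)$ for $j\ge2$.
For the remainders, use $\sum_R\sqrt{\nu_0(R)}\le2^{d/2}$ and $N-1\ge n/2$.
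Averaging over $E$ gives
\begin{equation}\label{eq:one-step}
 \sum_R|\mu^{(t+1)}(R)-\mu^{(t)}(R)|
 \le\frac{C\varepsilon\sqrt{m+d}}{m\sqrt n}
 +\sum_{j=2}^d(C\varepsilon)^ju_{j,m}^{j/2}
 +\left(\frac{12d}n\right)^{(d+1)/2},
\end{equation}
where
\[
 u_{j,m}=\frac dn\cdot\frac{j(jm+d)}{(m+j)^2}.
\]

\textbf{Summing the steps.}
We sum each term of \eqref{eq:one-step} over $1\le m\le n/2$.
Since $d\le\sqrt n$, the first term contributes at most
\[
 \frac{C\varepsilon}{\sqrt n}\sum_{m\le n/2}
 \left(\frac1{\sqrt m}+\frac{\sqrt d}m\right)
 \le C\varepsilon\left(1+\sqrt{d/n}\,\log n\right)\le C\varepsilon.
\]
For $j\le d$, we have $u_{j,m}\le2d^2/n\le1$. Moreover,
\[
 \sum_{m\le n/2}u_{j,m}
 \le\frac dn\sum_{m\le n/2}\left(\frac{j^2}m+\frac{jd}{m^2}\right)
 \le Cj^2\,\frac{d\log n+d^2}n\le Cj^2.
\]
The second term therefore contributes at most
$C\sum_{j\ge2}j^2(C\varepsilon)^j=O(\varepsilon^2)$.
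In the third term the base is at most one and the exponent is at least two.
Its total contribution is at most $n(12d/n)^2\le144\varepsilon^2$.

We conclude that $\sum_R|\mu_+(R)-\mu_0(R)|\le C\varepsilon$.
Interchanging $H$ and $H^\perp$ gives the same bound for $\mu_-$.
By \eqref{eq:adv}, the advantage is at most $C\varepsilon$.
Averaging over the coins extends this to randomized protocols, and $d\le3L$
gives the form stated in Theorem~\ref{thm-main}.
\end{proof}

\subsection{The matching protocol}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm-main}]
The parties publicly draw $M=2^L$ independent standard Gaussian vectors in
$\R^n$. Alice sends the index of the vector $g$ that maximizes $|P_Vg|$.
Bob answers $V\subseteq H$ if and only if $|P_Hg|>|P_{H^\perp}g|$.

By symmetry, assume $V\subseteq H$. Let $F$ be the distribution function of
$\chi_k^2$. The variable $|P_Vg|^2$ has distribution function $F^M$.
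The component of $g$ in $V^\perp$ is unaffected by Alice's choice.
Bob is thus correct when $|P_Vg|^2>\zeta$, where $\zeta=\xi'-\xi$ for variables
$\xi'\sim\chi^2_{n/2}$ and $\xi\sim\chi^2_{n/2-k}$ independent of each other and
of $|P_Vg|$. With a single public vector he would be correct with probability
$1/2$. Hence the advantage equals
\begin{equation}\label{eq:protocol}
 \E\bigl[F(\zeta)-F(\zeta)^M\bigr].
\end{equation}

Let $p_r$ be the density of $\chi_r^2$. Stirling's formula gives
$p_r(r)\ge c/\sqrt r$, and
\begin{equation}\label{eq:chi}
 p_r(r+u)=p_r(r)\,(1+u/r)^{r/2-1}e^{-u/2}\qquad(u>-r).
\end{equation}
In particular, $p_r(r+u)\ge c/\sqrt r$ whenever $|u|\le5\sqrt r$ and $r+u\ge1$.
The density of $\zeta$ at $t$ is $\E p_{n/2}(t+\xi)$. By Chebyshev's inequality,
$|\xi-(n/2-k)|\le2\sqrt n$ with probability at least $3/4$.
The density of $\zeta$ is therefore at least $c/\sqrt n$ on $[k,k+\sqrt n]$.

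Next put $\phi(u)=\min\{u^2/k,u\}$ and $u_0=\sqrt{L(k+L)}/32$.
Considering the cases $L\le k$ and $L>k$ shows that $\phi(u_0)\le L/16$.
Hence $\phi(u)\le L/4+4$ for $0\le u\le u_0+\sqrt k$.
For $u\ge0$, \eqref{eq:chi} gives $p_k(k+u)\ge p_k(k)e^{-1-2\phi(u)}$.
Integrating over $[u_0,u_0+\sqrt k]$ yields
\[
 1-F(k+u_0)\ge ce^{-L/2}\ge c/M.
\]
The median of $\chi_k^2$ is at most $k$. For $t\in[k,k+u_0]$ we thus have
\[
 F(t)-F(t)^M\ge\tfrac12\bigl(1-(1-c/M)^{M-1}\bigr)
 \ge\tfrac12\bigl(1-e^{-c/2}\bigr).
\]
The integrand in \eqref{eq:protocol} is nonnegative everywhere.
The advantage is therefore at least $c\min\{u_0,\sqrt n\}/\sqrt n$, as claimed.

For $L=\lceil\min\{\sqrt n,n/k\}\rceil$, this advantage is a positive absolute
constant. A majority vote over constantly many repetitions has error at most
$1/3$. Conversely, advantage $1/6$ requires $L(k+L)\ge cn$, and hence
$L=\Omega(\min\{\sqrt n,n/k\})$.
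\end{proof}

\section{Cancellation over rectangle partitions}\label{sec-cancel}

We use the following bounds on a single side of a rectangle. They do not
depend on the ambient dimension $N$. Throughout, $a_2$ is regarded as a
self-adjoint operator on the space of symmetric $N\times N$ matrices.

\begin{lemma}[Conditional Wick moments]\label{lem-moments}
Let $s\ge2$ and $\Pr(X\in A)\ge e^{-s}$. Then, for $1\le j\le s$,
\begin{equation}\label{eq:aj}
 \|a_j\|\le\Bigl(C\sqrt{s(jk+s)}\Bigr)^j.
\end{equation}
For every self-adjoint operator $K$ on the symmetric matrices,
\begin{equation}\label{eq:a2}
 |\langle K,a_2\rangle|\le C(k+s)\bigl(\sqrt s\,\|K\|+s\|K\|_\op\bigr).
\end{equation}
\end{lemma}

The proof is in Section~\ref{sec-chaos}. The second bound improves the first
at $j=2$: the larger factor $s$ multiplies only the operator norm of $K$.

\subsection{An inequality on one rectangle}

\begin{lemma}[Second and fourth orders]\label{lem-rectangle}
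Let $s\ge2$, and let $A\times B$ be a Gaussian rectangle with
$\Pr(A),\Pr(B)\ge e^{-s}$. Then
\[
 \langle a_1,b_1\rangle^2\le\langle a_2,b_2\rangle+Cs(k+s)(m+s).
\]
\end{lemma}

\begin{proof}
\textbf{A lower bound on $a_2$.}
For a symmetric matrix $D$,
\[
 \langle D,(X+iX')(X+iX')^T\rangle
 =\langle D,\Phi_1(X)\rangle+2i\langle DX,X'\rangle-\langle D,\Phi_1(X')\rangle.
\]
Given $X$, the real variables $\langle DX,X'\rangle$ and
$\langle D,\Phi_1(X')\rangle$ are centered and uncorrelated. Their variances are
$\|DX\|^2=\langle D^2,\Phi_1(X)\rangle+k\|D\|^2$ and $2k\|D\|^2$.
Squaring and averaging over $X'$ gives
\[
 \langle D\otimes D,\Phi_2(X)\rangle
 =\langle D,\Phi_1(X)\rangle^2-4\langle D^2,\Phi_1(X)\rangle-2k\|D\|^2.
\]
Condition on $A$ and apply Jensen's inequality to the square. In the order on
self-adjoint operators, the result is
\[
 a_2\succeq a_1\otimes a_1-(4\|a_1\|+2k)I.
\]
By \eqref{eq:aj}, $\|a_1\|\le C(k+s)$. We can therefore choose
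$\tau=C(k+s)$ so that
\begin{equation}\label{eq:tau}
 a_1\otimes a_1\preceq a_2+\tau I,\qquad
 \langle K,a_2\rangle\le\tau\bigl(\sqrt s\,\|K\|+s\|K\|_\op\bigr)
\end{equation}
for every self-adjoint $K$.

\textbf{Cut the spectrum.}
Write $a_2=U+Z$, where $U=(a_2-\tau I)_+$. By \eqref{eq:tau}, every eigenvalue
of $a_2$ is at least $-\tau$. Thus $\|Z\|_\op\le\tau$, and $ZU=\tau U$.
Taking $K=Z$ in \eqref{eq:tau} gives
\[
 \|Z\|^2+\tau\tr U\le\tau\sqrt s\,\|Z\|+\tau^2s
 \le\tfrac12\|Z\|^2+\tfrac32\tau^2s.
\]
Consequently,
\begin{equation}\label{eq:cut}
 \|Z\|\le2\tau\sqrt s,\qquad\tr U\le2\tau s,\qquad
 a_1\otimes a_1\preceq U+2\tau I.
\end{equation}
Decompose $b_2=U'+Z'$ in the same way, with $\tau'=C(m+s)$.

\textbf{Compare both sides with $\langle U,U'\rangle$.}
Since $U$ and $U'$ are positive semidefinite,
\[
 \langle a_2,b_2\rangle
 \ge\langle U,U'\rangle-\tau'\tr U-\tau\tr U'-\|Z\|\|Z'\|
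 \ge\langle U,U'\rangle-8\tau\tau's.
\]
Bob's version of \eqref{eq:cut} gives $\|b_1\|^2\le\tr U'+2\tau'\le3\tau's$.
Apply the last inequality of \eqref{eq:cut} first for Alice and then for Bob:
\begin{align*}
 \langle a_1,b_1\rangle^2
 &\le\langle U,b_1\otimes b_1\rangle+2\tau\|b_1\|^2\\
 &\le\langle U,U'\rangle+2\tau'\tr U+6\tau\tau's
 \le\langle U,U'\rangle+10\tau\tau's.
\end{align*}
Hence $\langle a_1,b_1\rangle^2\le\langle a_2,b_2\rangle+18\tau\tau's$.
\end{proof}

\subsection{Proof of the partition estimates}

\begin{proof}[Proof of Theorem~\ref{thm-partition}]
The matrices $X$ and $Y$ remain independent when conditioned on a rectangle.
Since the rectangles form a partition,
\[
 \E_R\langle a_2,b_2\rangle
 =\E\langle\Phi_2(X),\Phi_2(Y)\rangle
 =\langle\E\Phi_2(X),\E\Phi_2(Y)\rangle=0.
\]
Apply Lemma~\ref{lem-rectangle} to each cell with $s=s_R\ge d$, and average.
This gives
\[
 \E_R\langle a_1,b_1\rangle^2\le Cd(k+d)(m+d)\,\E_R(s_R/d)^3.
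\]
Now \eqref{eq:surprise} proves \eqref{eq:level-one}. Similarly, for $j\le d$,
\eqref{eq:aj} gives
\[
 \|a_j\|\|b_j\|\le(s_R/d)^{2j}\Bigl(Cd\sqrt{(jk+d)(jm+d)}\Bigr)^j.
\]
Averaging and using \eqref{eq:surprise} with $p=2j$ proves \eqref{eq:level-j}.
\end{proof}

\section{Gaussian chaos estimates}\label{sec-chaos}

It remains to prove Lemma~\ref{lem-moments}. We first bound unconditional
moments of $\Phi_j(X)$, where $X\in\R^{N\times k}$ is standard Gaussian.

\begin{lemma}[All orders]\label{lem-all}
For every tensor $T$ of order $2j$ and every $q\ge2$,
\[
 \|\langle T,\Phi_j(X)\rangle\|_q\le\Bigl(Cj\sqrt{q(k+q)}\Bigr)^j\|T\|.
\]
\end{lemma}

\begin{proof}
Let $D$ be a matrix. Given $X_1$, the variable
$\langle D,X_1X_2^T\rangle=\langle D^TX_1,X_2\rangle$ is Gaussian with standard
deviation $\|D^TX_1\|$. This is a $\|D\|$-Lipschitz function of $X_1$ with
$L^2$ norm $\sqrt k\,\|D\|$. Gaussian concentration gives
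\[
 \|\langle D,X_1X_2^T\rangle\|_q\le\kappa\|D\|,
 \qquad\kappa=C\sqrt{q(k+q)}.
\]
Let $T_{ab}$ be the slice of $T$ with its first two indices fixed.
Condition on $X_3,\dots,X_{2j}$, apply this bound, and use the triangle
inequality in $L^{q/2}$:
\[
 \|\mathcal A_T(X_1,\dots,X_{2j})\|_q^2
 \le\kappa^2\sum_{a,b}\|\mathcal A_{T_{ab}}(X_3,\dots,X_{2j})\|_q^2.
\]
By induction, $\|\mathcal A_T(X_1,\dots,X_{2j})\|_q\le\kappa^j\|T\|$.
Decoupling by \eqref{eq:decouple} costs a further factor $(2j)^j$.
\end{proof}

\begin{lemma}[Fourth order]\label{lem-fourth}
For every operator $K$ on $\R^{N\times N}$ and every $q\ge2$,
\[
 \|\langle K,\Phi_2(X)\rangle\|_q
 \le C(k+q)\bigl(\sqrt q\,\|K\|+q\|K\|_\op\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decouple} and \eqref{eq:latala}, it suffices to bound
$q^{|J|/2}\|\mathcal A_K\|_J$ for each partition $J$ of $\{1,2,3,4\}$.
Each slot has a row index in $\{1,\dots,N\}$ and a column index in
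$\{1,\dots,k\}$. By \eqref{eq:form}, the value of $\mathcal A_K$ on a product of
unit test tensors is $\langle K,S\rangle$. Here $S$ is obtained from that product
by contracting the column indices of slots $1,2$ and those of slots $3,4$.

Let $\ell\in\{0,1,2\}$ count how many of the pairs $\{1,2\}$ and $\{3,4\}$ lie
inside a block of $J$. A contraction inside a block multiplies the
Hilbert--Schmidt norm by at most $\sqrt k$. Contracting any collection of
indices between two different tensors gives a tensor of norm at most the
product of their norms. Performing the internal contractions first, and then
merging the blocks one at a time, shows that $\|S\|\le k^{\ell/2}$.

Suppose that no block of $J$ meets both $\{1,2\}$ and $\{3,4\}$.
Then $|J|=4-\ell$, and $S$ is a tensor product of two matrices. Thus
\[
 q^{|J|/2}\|\mathcal A_K\|_J\le q^{2-\ell/2}k^{\ell/2}\|K\|_\op
 \le q(k+q)\|K\|_\op.
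\]
Otherwise $|J|\le3-\ell$, and Cauchy--Schwarz gives
\[
 q^{|J|/2}\|\mathcal A_K\|_J\le q^{(3-\ell)/2}k^{\ell/2}\|K\|
 \le\sqrt q\,(k+q)\|K\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-moments}]
H\"older's inequality gives $|\E[h\mid A]|\le e^{s/q}\|h\|_q$.
For \eqref{eq:aj}, apply Lemma~\ref{lem-all} with $q=2s/j\ge2$ and take the
supremum over unit tensors $T$. With this choice, $e^{s/q}=e^{j/2}$ and
$j\sqrt{q(k+q)}=\sqrt{2s(jk+2s)}$.
For \eqref{eq:a2}, extend $K$ by zero on the antisymmetric matrices and apply
Lemma~\ref{lem-fourth} with $q=s$.
\end{proof}

This establishes Theorem~\ref{thm-partition}, and with it Theorem~\ref{thm-main}.

\section*{AI Disclosure}
The arguments and the text of this paper were produced by Claude, an AI system.

\begin{thebibliography}{GSTW23}

\bibitem[CR12]{cr}
A.~Chakrabarti and O.~Regev.
An optimal lower bound on the communication complexity of Gap-Hamming-Distance.
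\emph{SIAM Journal on Computing}, 41(5), 2012.

\bibitem[CHHL19]{chhl}
E.~Chattopadhyay, P.~Hatami, K.~Hosseini, and S.~Lovett.
Pseudorandom generators from polarizing random walks.
\emph{Theory of Computing}, 15, 2019.

\bibitem[GRT22]{grt}
U.~Girish, R.~Raz, and A.~Tal.
Quantum versus randomized communication complexity, with efficient players.
\emph{Computational Complexity}, 31, 2022.

\bibitem[GSTW23]{gstw}
U.~Girish, M.~Sinha, A.~Tal, and K.~Wu.
Fourier growth of communication protocols for XOR functions.
In \emph{FOCS}, 2023.

\bibitem[Gro96]{groemer}
H.~Groemer.
\emph{Geometric Applications of Fourier Series and Spherical Harmonics}.
Cambridge University Press, 1996.

\bibitem[Gru17]{grupel}
U.~Grupel.
Sampling on the sphere by mutually orthogonal subspaces.
In \emph{SODA}, 2017.

\bibitem[Jan97]{janson}
S.~Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, 1997.

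\bibitem[KR11]{klartag-regev}
B.~Klartag and O.~Regev.
Quantum one-way communication can be exponentially stronger than classical
communication. In \emph{STOC}, 2011.

\bibitem[Kre95]{kremer}
I.~Kremer.
\emph{Quantum Communication}.
Master's thesis, Hebrew University of Jerusalem, 1995.

\bibitem[KNR99]{knr}
I.~Kremer, N.~Nisan, and D.~Ron.
On randomized one-round communication complexity.
\emph{Computational Complexity}, 8(1), 1999.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem[Lat06]{latala}
R.~Lata{\l}a.
Estimates of moments and tails of Gaussian chaoses.
\emph{Annals of Probability}, 34(6), 2006.

\bibitem[Man26]{mantri}
A.~Mantri.
EFI pairs without one-way puzzles: oracle separations from communication
complexity. arXiv:2609.11901, 2026.

\bibitem[Mon19]{montanaro}
A.~Montanaro.
Quantum states cannot be transmitted efficiently classically.
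\emph{Quantum}, 3:154, 2019.

\bibitem[Raz99]{raz}
R.~Raz.
Exponential separation of quantum and classical communication complexity.
In \emph{STOC}, 1999.

\bibitem[RT19]{raz-tal}
R.~Raz and A.~Tal.
Oracle separation of BQP and PH.
In \emph{STOC}, 2019.

\bibitem[She12]{sherstov}
A.~A.~Sherstov.
The communication complexity of gap Hamming distance.
\emph{Theory of Computing}, 8, 2012.

\bibitem[Vid12]{vidick}
T.~Vidick.
A concentration inequality for the overlap of a vector on a large set, with
application to the communication complexity of the Gap-Hamming-Distance problem.
\emph{Chicago Journal of Theoretical Computer Science}, 2012.

\bibitem[Wan26]{wang}
C.~Wang.
Tight bounds on the randomized communication complexity of Vector-in-Subspace.
arXiv:2610.30052, 2026.

\bibitem[Yao79]{Yao79}
A.~C.-C.~Yao.
Some complexity questions related to distributive computing.
In \emph{STOC}, 1979.

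\end{thebibliography}
\end{document}
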